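\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[english]{babel}
\usepackage{amssymb,mathtools}
\usepackage{epigraph}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\kk}{\mathbf{k}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Lj}{\mathbb{L}j^*}
\newcommand{\Cm}{\mathrm{C}^-(X)}
\newcommand{\Dm}{\mathrm{D}^-(X)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Br}{Bar}

\title[Derived self-intersections via the bar construction]{Derived self-intersections in first-order thickenings via the bar construction}
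\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\epigraphsize}{\tiny}
\begin{document}

\begin{abstract}
We give a short proof, valid in any characteristic, of Grivaux's computation of the derived self-intersection of a smooth scheme or a complex manifold in a locally split first-order thickening.
\end{abstract}

\maketitle

\epigraph{Ajoutez quelquefois, et souvent effacez.}{Nicolas Boileau -- \textit{L'Art po\'etique}}

\tableofcontents

\section{Introduction}

The Hochschild--Kostant--Rosenberg (HKR) theorem computes the derived self-intersection of a diagonal. It has a counterpart for first-order thickenings. Let $X$ be a smooth scheme over a field $\kk$, or a complex manifold, in which case $\kk=\mathbb{C}$. Let $j\colon X\hookrightarrow S$ be a locally split thickening whose ideal $I$ has square zero and is locally free of finite rank over $\mathcal{O}_X$. If $S$ is globally split, a result of Arinkin and C\u{a}ld\u{a}raru applies.

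\begin{theoremA}[{\cite[Proposition 1.10]{AC}}]
A retraction $\sigma$ of $j$ identifies the algebra $\Lj j_*\mathcal{O}_X$ with $\bigoplus_{p\geq 0}I^{\otimes p}[p]$, endowed with the shuffle product.
\end{theoremA}

For any $V$ in $\Dm$, their resolution yields a \emph{generalized HKR isomorphism}
\[
\Gamma_\sigma\colon \Lj j_*V\xrightarrow{\ \sim\ }\bigoplus_{p\geq 0}I^{\otimes p}[p]\otimes V.
\]

The general case was settled by Grivaux in \cite{G1}. Put $E=j^*\Omega^1_S$, write $\mathrm{P}^1_X$ for the functor of principal parts, and set
\[
H(V)=\cone\{E\otimes V\longrightarrow \mathrm{P}^1_X(V)\},
\]
where the arrow passes through $\Omega^1_X\otimes V$. The projection $H\to\id$ gives $n$ maps from the iterate $H^n$ to $H^{n-1}$; let $H^{[n]}$ be their equalizer. Our purpose is to give a new proof of the main theorem of \cite{G1}, which is stated there in characteristic zero.\footnote{We correct two misprints in the arXiv version of \cite{G1}. The displayed definition of $H$ has $\Omega^1_X$ in place of $E$, although the Fourier--Mukai kernel given just after it is the right one. In Theorem 1.3 the tensor powers should be those of $I$, as they are in Theorem 6.5. The other two theorems announced in that paper, on obstruction classes, are neither used nor reproved here.}

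\begin{theorem}[{\cite[Theorems 1.3 and 6.5]{G1}}]\label{intro}
The functors $H^{[n]}$ descend to a projective system of lax monoidal endofunctors of $\Dm$, and $\Lj j_*$ is canonically isomorphic to $\varprojlim_n H^{[n]}$ as a lax monoidal functor. Each retraction $\sigma$ of $j$ determines a natural isomorphism
\[
\varprojlim_n H^{[n]}(V)\simeq\bigoplus_{p\geq 0}I^{\otimes p}[p]\otimes V,
\]
and the composite of these two isomorphisms is $\Gamma_\sigma$.
\end{theorem}

We know of two earlier approaches, both due to Grivaux. The original one compares the $H^{[n]}$ with derived equalizers and with iterated cones of dg-functors. It then builds several auxiliary resolutions, which are controlled by a theory of admissible complexes and by a vanishing theorem for the Tor sheaves of principal parts. The second one \cite{G2} develops the theory of free dg-Lie algebroids, initiated by Kapranov \cite{Kap}, and computes their enveloping and jet algebras.

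\medskip
The proof below needs none of these tools. It rests on two observations.

\smallskip
-- The functor $\Lj j_*$ is computed by the ordinary bar complex over $\kk$, which has a strict product and a strict coproduct, and which maps onto the kernel of $H$. Iterating the coproduct gives explicit chain maps $\chi_n$ with values in $H^{[n]}$. They are multiplicative by construction.

\smallskip
-- A quasi-isomorphism can be detected locally, and \emph{after forgetting the $\mathcal{O}_X$-module structure}. The functor $H$ then becomes the tensor product with a finite-dimensional complex of vector spaces. The equalizers and their limit are computed by linear algebra.

\medskip
Several ingredients come from earlier work. The product and coproduct on a derived self-intersection, and their relation with jets, are studied by Calaque, C\u{a}ld\u{a}raru and Tu \cite{CCT}. Sheaves of bar complexes are used for the diagonal by Yekutieli \cite{Yek}, and C\u{a}ld\u{a}raru \cite[\S 4]{Cal} compares them with the universal Atiyah extension. Our presentation of the kernel of $H$ is that of the dual Atiyah bimodules of \cite[\S 3.1]{G2}. The formula for $\chi_n$ imitates the classical formula for a morphism into a tensor coalgebra. Finally, the $H^{[n]}$ are a dg version of Ehresmann's semi-holonomic jets (\textit{see} \cite[\S 5]{FMW} for a functorial account), and our local computation is their description in coordinates. The elementary Lemma \ref{equalizer} on which it relies is stated without proof in \cite[Remark 3.19]{G1}.

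\medskip
The text is arranged as follows.

\smallskip
-- \S\ref{functors} fixes conventions on lax monoidal functors and computes the equalizers of a split augmentation.

\smallskip
-- \S\ref{bar} recalls the bar construction.

\smallskip
-- \S\ref{squarezero} relates it to $H$ and examines split thickenings.

\smallskip
-- \S\ref{structure} defines the $\chi_n$ and proves Theorem \ref{main}, the precise form of Theorem \ref{intro}.

\smallskip
-- Appendix \ref{comparison}, on which the proof does not depend, checks that the $\chi_n$ are the morphisms of \cite{G1} and that the limit is also a homotopy limit.

\section{Endofunctors of $\Cm$}\label{functors}

\subsection{Setting}
We write $A=\mathcal{O}_X$ and $B=\mathcal{O}_S$, and we denote the projection $B\to A$ by $b\mapsto\bar b$. A retraction of $j$ is viewed as a section $\sigma\colon A\to B$ of this morphism of sheaves of $\kk$-algebras; such sections exist locally. As in \cite{G1}, $\Cm$ is the category of bounded above complexes of arbitrary sheaves of $A$-modules, and $\Dm$ is its derived category. Unadorned tensor products are over $A$, the Koszul sign rule is in force, and formulas are written on local sections. All our constructions commute with restriction to open subsets.

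\subsection{Lax monoidal functors}

\begin{definition}
A \emph{kernel algebra} is a sheaf $\cF$ of graded commutative dg-algebras over $A\otimes_\kk A$, concentrated in nonpositive degrees. The two copies of $A$ are said to act on the left and on the right.
\end{definition}

A kernel algebra defines a dg-endofunctor $F(V)=\cF\otimes V$ of $\Cm$. The tensor product uses the right action, and the result is an $A$-module for the left action. This functor is lax monoidal. Its unit is the left structure map $A\to\cF$, and its product is
\begin{equation}\label{product}
\begin{aligned}
F(V)\otimes F(W)&\longrightarrow F(V\otimes W)\\
(x\otimes v)\otimes(y\otimes w)&\longmapsto(-1)^{|v||y|}\,xy\otimes(v\otimes w).
\end{aligned}
\end{equation}
The axioms amount to the associativity and unitality of $\cF$. Composition of lax monoidal functors corresponds to the tensor product $\cF\otimes\cF'$ of kernel algebras, taken as bimodules. Morphisms of kernel algebras give \emph{multiplicative} transformations, that is, transformations preserving products and units.

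A lax monoidal dg-endofunctor $F$ of $\Cm$ that preserves quasi-isomorphisms descends to a lax monoidal endofunctor of $\Dm$. On complexes $V$, $W$ of flat modules, the product is
\[
F(V)\otimes^{\mathbb{L}}F(W)\longrightarrow F(V)\otimes F(W)\longrightarrow F(V\otimes W).
\]
Multiplicative transformations between such functors remain multiplicative on $\Dm$.

\subsection{Equalizers}\label{equalizers}
Let $F$ be a dg-endofunctor with an augmentation $\varepsilon\colon F\to\id$. For $1\leq i\leq n$, let $\pi_{n,i}\colon F^n\to F^{n-1}$ be obtained by applying $\varepsilon$ to the $i$-th factor. Let $F^{[n]}\subset F^n$ be the equalizer of these maps, with $F^{[0]}=\id$. Since $\pi_{n-1,i}\,\pi_{n,1}=\pi_{n-1,1}\,\pi_{n,i+1}$, their common restriction sends $F^{[n]}$ to $F^{[n-1]}$. We put
\[
F^{[\infty]}(V)=\varprojlim_n F^{[n]}(V),
\]
the limit being taken in the category of complexes.

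Suppose that $F$ and $\varepsilon$ come from a morphism of kernel algebras $\cF\to A$. Then the $\pi_{n,i}$ are multiplicative, so the product and the unit of $F^n$ restrict to $F^{[n]}$. We obtain a projective system of lax monoidal endofunctors of $\Cm$, and $F^{[\infty]}$ is its limit as a lax monoidal functor.

The next lemma will be used with $\Lambda=A$ and with $\Lambda=\kk$.

\begin{lemma}\label{equalizer}
Let $\Lambda$ be a sheaf of commutative rings and $M$ a bounded complex of $\Lambda$-modules. Let $F(V)=(\Lambda\oplus M)\otimes_\Lambda V$, augmented by the first projection, so that
\[
F^n(V)=\bigoplus_{J\subset\{1,\dots,n\}}M^{\otimes_\Lambda|J|}\otimes_\Lambda V.
\]
A section $x=(x_J)$ lies in $F^{[n]}(V)$ if and only if $x_J$ depends only on $|J|$. Hence, naturally in $M$ and $V$,
\[
F^{[n]}(V)=\prod_{0\leq p\leq n}M^{\otimes_\Lambda p}\otimes_\Lambda V,
\qquad
F^{[\infty]}(V)=\prod_{p\geq 0}M^{\otimes_\Lambda p}\otimes_\Lambda V,
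\]
and the transition maps are the projections.
\end{lemma}

\begin{proof}
Let $\delta_i\colon\{1,\dots,n-1\}\to\{1,\dots,n\}$ be the increasing injection that misses $i$. Then $(\pi_{n,i}x)_{J'}=x_{\delta_i(J')}$. If $\tau_i$ is the transposition $(i,i+1)$, we have $\delta_{i+1}=\tau_i\delta_i$, and every subset moved by $\tau_i$ has the form $\delta_i(J')$ or $\delta_{i+1}(J')$. Thus $\pi_{n,i}x=\pi_{n,i+1}x$ if and only if $x_J=x_{\tau_i(J)}$ for all $J$. As the $\tau_i$ generate the symmetric group, this proves the first assertion. The others follow from it and from the formula for $\pi_{n,i}$.
\end{proof}

\section{The bar construction}\label{bar}

\subsection{The shuffle product}
Let $C$ and $C'$ be commutative $B$-algebras. The bar complex $\Br(C,C')$ has $C\otimes_\kk B^{\otimes_\kk p}\otimes_\kk C'$ in degree $-p$. These tensor products are not completed, even when $X$ is analytic. The complex is spanned by symbols $c[w]c'$, where $w=b_1|\cdots|b_p$ is a word of length $|w|=p$, and its differential is
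\begin{align*}
\partial\big(c[b_1|\cdots|b_p]c'\big)={}&cb_1[b_2|\cdots|b_p]c'
+\sum_{i=1}^{p-1}(-1)^i\,c[b_1|\cdots|b_ib_{i+1}|\cdots|b_p]c'\\
&+(-1)^p\,c[b_1|\cdots|b_{p-1}]b_pc'.
\end{align*}
The product $[w]\cdot[w']$ is the sum of the shuffles of $w$ and $w'$, each weighted by its signature. It is classical that this makes $\Br(C,C')$ a graded commutative dg-algebra over $C\otimes_\kk C'$, as happens for the chain complex of any simplicial commutative algebra \cite[\S\S 1.6 and 4.2]{Lod}. We put
\[
\cR=\Br(B,A),\qquad \cQ=\Br(A,A)=A\otimes_B\cR.
\]
Both dg-algebras have an augmentation $\varepsilon$ to $A$, given by $c[\,]a\mapsto ca$ in degree zero. In particular $\cQ$ is an augmented kernel algebra; we write $Q$ for the associated functor.

\begin{proposition}\label{model}
The functor $Q$ preserves quasi-isomorphisms, and the induced lax monoidal endofunctor of $\Dm$ is canonically isomorphic to $\Lj j_*$.
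\end{proposition}

\begin{proof}
The augmented complex $\cR\to A$ has the right $A$-linear contraction given by $a\mapsto 1[\,]a$ and $b[w]a\mapsto 1[b|w]a$. Hence $R(V)=\cR\otimes V$ is a resolution of $j_*V$ for every $V$ in $\Cm$. It is bounded above, and its terms are flat over $B$ because they are induced from sheaves of $\kk$-vector spaces. Therefore $j^*R(V)=Q(V)$ represents $\Lj j_*V$.

The unit and the product of $\Lj j_*$ are obtained by applying the monoidal functor $\Lj$ to $B\to j_*A$ and, for $V$ and $W$ with flat terms, to
\[
j_*V\otimes^{\mathbb{L}}_Bj_*W\longrightarrow j_*V\otimes_Bj_*W=j_*(V\otimes W).
\]
Since $\cR\to A$ is a morphism of dg-algebras, these two maps are lifted to our flat resolutions by the unit $B\to\cR$ and by the map $R(V)\otimes_BR(W)\to R(V\otimes W)$ defined by formula \eqref{product}. Applying $j^*$ gives the unit and the product of $Q$.
\end{proof}

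\subsection{The coproduct}
Put $\Delta_0=\varepsilon$. For $n\geq 1$, define $\Delta_n\colon\cQ\to\cQ^{\otimes n}$ by
\[
\Delta_n\big(a[w]a'\big)=\sum_{w=w_1\cdots w_n}a[w_1]\otimes\cdots\otimes[w_n]a'.
\]
The sum runs over all ways of cutting $w$ into $n$ consecutive, possibly empty, words.

\begin{lemma}\label{cut}
Each $\Delta_n$ is a morphism of kernel algebras, and $\pi_{n,i}\,\Delta_n=\Delta_{n-1}$ for $1\leq i\leq n$.
\end{lemma}

\begin{proof}
The map $\pi_{n,i}$ retains exactly the terms in which $w_i$ is empty, whence the identity. For the first claim it suffices to treat $\Delta_2$, of which the higher $\Delta_n$ are iterates. The terms of $\partial\Delta_2[b_1|\cdots|b_p]$ are those of $\Delta_2\partial[b_1|\cdots|b_p]$, together with the following ones for $1\leq i\leq p$:
\[
(-1)^i[b_1|\cdots|b_{i-1}]\bar b_i\otimes[b_{i+1}|\cdots|b_p]
+(-1)^{i-1}[b_1|\cdots|b_{i-1}]\otimes\bar b_i[b_{i+1}|\cdots|b_p].
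\]
These vanish because the tensor product is over $A$, so $\Delta_2$ is a chain map.

Cutting a shuffle of $w$ and $w'$ in two amounts to choosing cuts $w=w_1w_2$ and $w'=w'_1w'_2$, and then shuffling $w_1$ with $w'_1$ and $w_2$ with $w'_2$. The signatures differ by $(-1)^{|w_2||w'_1|}$, which is the Koszul sign in the product of $\cQ\otimes\cQ$. So $\Delta_2$ is multiplicative.
\end{proof}

\section{Square zero extensions}\label{squarezero}

\subsection{The kernel of $H$}
Let $d_X\colon A\to\Omega^1_X$ and $d_S\colon B\to E$ be the derivations given by exterior differentiation. Let $r\colon E\to\Omega^1_X$ be the restriction of forms, so that $r(d_Sb)=d_X\bar b$. Consider the complex
\[
N=\big(E\xrightarrow{\ r\ }\Omega^1_X\big),
\]
placed in degrees $-1$ and $0$, and the dg-algebra $\cH=A\oplus N$ in which $N$ is an ideal of square zero. We make $\cH$ a kernel algebra by letting $a$ act on the right as multiplication by $a$, and on the left as multiplication by $a+d_Xa$. The first projection is an augmentation $\varepsilon\colon\cH\to A$.

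In degree zero, $\cH$ is the algebra of first-order principal parts, that is, the structure sheaf of the first neighbourhood of the diagonal. Hence $\cH\otimes V=H(V)$. Formula \eqref{product} multiplies principal parts and lets them act on $E$ through $\varepsilon$; this is the lax monoidal structure given to $H$ in \cite{G1}.

\begin{lemma}\label{phi}
The formulas
\[
\varphi\big(a[\,]a'\big)=(a+d_Xa)\,a',\qquad
\varphi\big(a[b]a'\big)=aa'\,d_Sb,\qquad
\varphi\big(a[w]a'\big)=0\ \text{ if }|w|\geq 2
\]
define a morphism of augmented kernel algebras $\varphi\colon\cQ\to\cH$.
\end{lemma}

\begin{proof}
In degree zero, $\varphi$ is the structure map $A\otimes_\kk A\to\cH$, which is multiplicative and compatible with the augmentations. In degree $-1$, it is $A\otimes_\kk A$-linear because $N^2=0$. As $\cH$ vanishes in lower degrees, $\varphi$ is multiplicative. By linearity, it remains to check that $\varphi\partial=\partial\varphi$ on words of length one and two:
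\begin{align*}
\varphi\,\partial[b]&=(\bar b+d_X\bar b)-\bar b=r(d_Sb),\\
\varphi\,\partial[b_1|b_2]&=\bar b_1\,d_Sb_2-d_S(b_1b_2)+\bar b_2\,d_Sb_1=0.\qedhere
\end{align*}
\end{proof}

\subsection{Split thickenings}\label{split}
In this subsection we fix a global section $\sigma$, and we use it to view $B$ as an $A$-algebra. The map $D\colon B\to I$ given by $Db=b-\sigma(\bar b)$ is a derivation.

\subsubsection{The equalizers}
The section $\sigma$ splits the conormal sequence. Thus $E=I\oplus\Omega^1_X$ and $d_Sb=(Db,d_X\bar b)$, and
\[
N=I[1]\oplus\cone(\id_{\Omega^1_X}).
\]
Let $\cT=A\oplus I[1]$ be the quotient of $\cH$ by the second summand. The projection $\psi\colon\cH\to\cT$ is a morphism of augmented kernel algebras, and $\psi(d_Sb)=Db$. The two actions of $A$ on $\cT$ coincide, so Lemma \ref{equalizer} with $\Lambda=A$ applies to the associated functor $T$. For $V$ in $\Cm$ and $0\leq n\leq\infty$, it gives
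\begin{equation}\label{Tn}
T^{[n]}(V)=\bigoplus_{0\leq p\leq n}I^{\otimes p}[p]\otimes V.
\end{equation}
Here and below, $p$ runs over integers. For $n=\infty$, the product is a direct sum because it is finite in each degree.

\begin{proposition}\label{local}
For every $V$ in $\Cm$ and $0\leq n\leq\infty$, the morphism $\psi^{[n]}\colon H^{[n]}(V)\to T^{[n]}(V)$ induced by $\psi$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
The question is local. We may therefore assume that $I=I_0\otimes_\kk A$ and $\Omega^1_X=\Omega_0\otimes_\kk A$ for finite-dimensional vector spaces $I_0$ and $\Omega_0$. Put
\[
N_0=I_0[1]\oplus\cone(\id_{\Omega_0}),\qquad L=\kk\oplus N_0.
\]
The projection $q\colon N_0\to I_0[1]$ is a homotopy equivalence.

As a complex of right $A$-modules, $\cH=L\otimes_\kk A$. So for every $W$ in $\Cm$ there is an isomorphism
\[
H(W)\simeq L\otimes_\kk W
\]
of complexes of sheaves of $\kk$-vector spaces. It is natural with respect to $A$-linear maps in $W$, and it identifies $\varepsilon_W$ with the map induced by $L\to\kk$. Applying it successively to $W=H^{n-1}(V),\dots,H(V),V$, we get
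\[
H^n(V)\simeq L^{\otimes_\kk n}\otimes_\kk V
\]
for finite $n$. Since $\varepsilon$ is $A$-linear, naturality shows that $\pi_{n,i}$ becomes the projection $L\to\kk$ on the $i$-th factor. The same holds for $T$, with $\kk\oplus I_0[1]$ in place of $L$. Since $\psi$ is $A$-linear, the map $H^n(V)\to T^n(V)$ becomes $\id_\kk\oplus q$ on each factor.

Forgetting the $A$-module structure commutes with limits. By Lemma \ref{equalizer} with $\Lambda=\kk$, the morphism $\psi^{[n]}$ is therefore identified, for all $n\leq\infty$, with
\[
\prod_{0\leq p\leq n}\big(q^{\otimes p}\otimes\id_V\big)\colon
\prod_{0\leq p\leq n}N_0^{\otimes_\kk p}\otimes_\kk V\longrightarrow
\prod_{0\leq p\leq n}(I_0[1])^{\otimes_\kk p}\otimes_\kk V.
\]
This is a product of homotopy equivalences, hence a homotopy equivalence.
\end{proof}

\subsubsection{The HKR isomorphism}
The Arinkin--C\u{a}ld\u{a}raru complex $\cK$ has $B\otimes I^{\otimes p}$ in degree $-p$, and its differential is
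\[
\partial(b\otimes i_1\otimes\cdots\otimes i_p)=bi_1\otimes i_2\otimes\cdots\otimes i_p.
\]
Writing $B\otimes I^{\otimes p}=I^{\otimes p}\oplus I^{\otimes(p+1)}$ shows that the augmented complex $\cK\to A$ is contractible over $A$. Thus $\cK\otimes V$ is a resolution of $j_*V$. By definition, $\Gamma_\sigma$ is the resulting morphism
\[
\Lj j_*V\simeq\Lj(\cK\otimes V)\longrightarrow j^*(\cK\otimes V)=\bigoplus_{p\geq 0}I^{\otimes p}[p]\otimes V.
\]

\begin{proposition}\label{hkr}
The morphism $\Gamma_\sigma$ is represented by the chain map
\begin{align*}
\gamma_V\colon Q(V)&\longrightarrow\bigoplus_{p\geq 0}I^{\otimes p}[p]\otimes V\\
a[b_1|\cdots|b_p]\otimes v&\longmapsto a\,Db_1\otimes\cdots\otimes Db_p\otimes v,
\end{align*}
and $\gamma_V$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Define a map of $(B,A)$-bimodules $g\colon\cR\to\cK$ by sending $x=[b_1|\cdots|b_p]$ to $1\otimes Db_1\otimes\cdots\otimes Db_p$. Put
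\[
u_i=\sigma(\bar b_i)\otimes Db_1\otimes\cdots\otimes\widehat{Db_i}\otimes\cdots\otimes Db_p.
\]
We have $b_1=Db_1+\sigma(\bar b_1)$, and $D$ is a derivation. Hence
\[
g(\partial x)=\big(\partial g(x)+u_1\big)+\sum_{i=1}^{p-1}(-1)^i(u_i+u_{i+1})+(-1)^pu_p=\partial g(x).
\]
So $g\otimes\id_V$ is a morphism of resolutions of $j_*V$, and $j^*(g\otimes\id_V)=\gamma_V$ represents $\Gamma_\sigma$.

Both $\cR$ and $\cK$ are flat resolutions of the $B$-module $A$, so $\gamma_A=j^*g$ is a quasi-isomorphism. Its source and target are bounded above complexes of flat right $A$-modules. Therefore $\gamma_V=\gamma_A\otimes\id_V$ is a quasi-isomorphism as well.
\end{proof}

\section{Structure of derived self-intersections}\label{structure}

\subsection{The comparison morphisms}
We no longer assume that $S$ is globally split. By Lemmas \ref{cut} and \ref{phi}, the composite
\begin{equation}\label{chi}
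\chi_n\colon\cQ\xrightarrow{\ \Delta_n\ }\cQ^{\otimes n}\xrightarrow{\ \varphi^{\otimes n}\ }\cH^{\otimes n}
\end{equation}
is a morphism of kernel algebras, and $\pi_{n,i}\,\chi_n=\chi_{n-1}$ for all $i$. The associated transformations $Q\to H^n$ therefore take their values in the equalizers and commute with the transition maps. Without making any choice, we have obtained natural chain maps
\[
\chi_n\colon Q(V)\longrightarrow H^{[n]}(V),\qquad 0\leq n\leq\infty.
\]

\subsection{Main theorem}

\begin{theorem}\label{main}
Let $X$ be a smooth scheme over any field or a complex manifold, and let $j\colon X\hookrightarrow S$ be a locally split first-order thickening whose ideal $I$ is locally free of finite rank.
\begin{enumerate}
\item[(i)] For $0\leq n\leq\infty$, the functor $H^{[n]}$ descends to a lax monoidal endofunctor of $\Dm$. The transition maps and the morphisms $\chi_n\colon\Lj j_*\to H^{[n]}$ are multiplicative.
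\item[(ii)] If $V$ is concentrated in nonpositive degrees, $\chi_n(V)$ induces an isomorphism on the cohomology sheaves of degree at least $-n$.
\item[(iii)] The morphism $\chi_\infty\colon\Lj j_*\to\varprojlim_nH^{[n]}$ is an isomorphism of lax monoidal functors.
\item[(iv)] If $\sigma$ is a retraction of $j$, then $\psi^{[\infty]}$ is an isomorphism in $\Dm$, and $\Gamma_\sigma$ is the composite
\[
\Lj j_*V\xrightarrow{\ \chi_\infty\ }\varprojlim_nH^{[n]}(V)\xrightarrow{\ \psi^{[\infty]}\ }\bigoplus_{p\geq 0}I^{\otimes p}[p]\otimes V.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Assume first that a retraction $\sigma$ exists. The map $\psi\varphi$ sends the empty word to $1$, a word $[b]$ to $Db$, and longer words to zero. When $(\psi\varphi)^{\otimes n}$ is applied to $\Delta_n[b_1|\cdots|b_p]$, only the cuts into pieces of length at most one survive. Such a cut is determined by the set $J\subset\{1,\dots,n\}$ of positions of its nonempty pieces, which is an arbitrary subset with $p$ elements. It contributes $Db_1\otimes\cdots\otimes Db_p$ to the summand of $\cT^{\otimes n}$ indexed by $J$. In terms of \eqref{Tn}, this says that
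\begin{equation}\label{key}
\psi^{[n]}\circ\chi_n=\mathrm{pr}_{\leq n}\circ\gamma_V,
\qquad\text{and hence}\qquad
\psi^{[\infty]}\circ\chi_\infty=\gamma_V,
\end{equation}
where $\mathrm{pr}_{\leq n}$ is the projection onto the summands with $p\leq n$. Together with Propositions \ref{local} and \ref{hkr}, this proves (iv).

\medskip
In general, $X$ is covered by open sets on which a retraction exists.

\smallskip
(i) The functors \eqref{Tn} preserve quasi-isomorphisms. By Proposition \ref{local}, so do the $H^{[n]}$, locally and therefore globally. At the level of complexes, the transition maps are multiplicative by \S\ref{equalizers}, and so are the $\chi_n$ since \eqref{chi} is a morphism of kernel algebras. We conclude by Proposition \ref{model}.

\smallskip
(ii) The assertion is local, so we may use \eqref{key}. The maps $\psi^{[n]}$ and $\gamma_V$ are quasi-isomorphisms, and $\mathrm{pr}_{\leq n}$ is a split surjection whose kernel lies in degrees at most $-n-1$.

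\smallskip
(iii) Locally, $\psi^{[\infty]}$ and $\psi^{[\infty]}\circ\chi_\infty=\gamma_V$ are quasi-isomorphisms. Hence so is $\chi_\infty$, which is multiplicative by (i).
\end{proof}

\appendix

\section{Comparison with the original formulation}\label{comparison}

\subsection{The morphisms $\chi_n$}
For a complex $W$ of $B$-modules, put $\mu(W)=\cone\{\Omega^1_S\otimes_BW\to\mathrm{P}^1_S(W)\}$. The comparison morphism of \cite[\S 6.2]{G1} is defined as the zigzag
\[
\Lj j_*V\xleftarrow{\ \sim\ }\Lj\mu^{[n]}(j_*V)\longrightarrow j^*\mu^{[n]}(j_*V)\longrightarrow H^{[n]}(V),
\]
whose last arrow restricts functions and forms from $S$ to $X$.

The proofs of Lemmas \ref{cut} and \ref{phi} apply unchanged with $(B,\Omega^1_S,\Omega^1_S)$ in place of $(A,E,\Omega^1_X)$. Formula \eqref{chi} then gives a chain map
\[
\widetilde\chi_n\colon R(V)=\Br(B,B)\otimes_Bj_*V\longrightarrow\mu^{[n]}(j_*V)
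\]
lying over $j_*V$. Thus $\Lj\widetilde\chi_n$ is a section of the backward arrow, and so is its inverse. The zigzag is therefore represented by $j^*\widetilde\chi_n$ followed by restriction to $X$. This composite is given by formula \eqref{chi} for $X$, so it is our $\chi_n$.

\subsection{Derived equalizers}
Part of \cite[Theorem 6.5]{G1} is phrased with the derived equalizer $H^{[[n]]}$ as target. This is $(H')^{[n]}$, where $H'=H\oplus\cone(\id)[-1]$ is the mapping cocylinder of $\varepsilon$. The product of $H'$ is defined there so that the inclusion $H\to H'$ is multiplicative.

In the notation of the proof of Proposition \ref{local}, we have locally $H'(W)\simeq L'\otimes_\kk W$, where $L'=L\oplus\cone(\id_\kk)[-1]$. Write $L'=\kk\oplus N'_0$, with $N'_0$ the kernel of the augmentation. The inclusion $N_0\subset N'_0$ has a contractible quotient, so it is a homotopy equivalence of complexes of vector spaces. By Lemma \ref{equalizer}, $H^{[n]}\to H^{[[n]]}$ is a quasi-isomorphism. The two targets are thus interchangeable.

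\subsection{Homotopy limits}
The natural map from $H^{[\infty]}(V)$ to $\mathrm{R}\varprojlim_nH^{[n]}(V)$ is an isomorphism. To see this, let $C_n$ be the cone of $\chi_n(V)$. By Theorem \ref{main} (iii), we must show that $\mathrm{R}\varprojlim_nC_n=0$. After a shift, $V$ lies in nonpositive degrees, and then $C_n$ has cohomology only in degrees less than $-n$ by Theorem \ref{main} (ii).

The question is local, so we may assume that $X$ is affine or a polydisc. The cohomological dimension of the open subsets $U$ of $X$ is then bounded by some integer $c$. Consequently $\mathrm{R}\Gamma(U,-)$ sends $\mathrm{D}^{\leq m}$ to $\mathrm{D}^{\leq m+c}$ for every $m$ \cite[Tag 07K7]{Stacks}. In each fixed degree, the cohomology of $\mathrm{R}\Gamma(U,C_n)$ therefore vanishes for large $n$. It follows that $\mathrm{R}\Gamma(U,\mathrm{R}\varprojlim_nC_n)=\mathrm{R}\varprojlim_n\mathrm{R}\Gamma(U,C_n)=0$ for every $U$, as required.

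\end{document}
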